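# A short proof that generic homogeneous germs (ℂ³,0) → (ℂ³,0) are finitely determined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farnik, Jelonek and Ruas determined the degrees for which a generic homogeneous polynomial map ℂ³ → ℂ³ is finitely 𝒜-determined at the origin. We give a short proof of their theorem, in both directions and for all positive degrees. Instead of excluding the unstable singularities one type at a time, we verify infinitesimal stability directly. Generic smoothness and Euler's identity reduce this to linear algebra in a space of dimension at most two.

## 1. Introduction

Fix integers $d_1,d_2,d_3\ge 1$. Let $H$ be the vector space of maps $F=(f_1,f_2,f_3):\mathbb C^3\to\mathbb C^3$ in which $f_i$ is a form of degree $d_i$. A property holds for *generic* $F$ if it holds on a non-empty Zariski open subset of $H$. Consider the condition

$$\gcd(d_i,d_j)\le 2\ \text{ for all } i\ne j,\qquad \gcd(d_1,d_2,d_3)=1. \tag{$*$}$$

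**Theorem** (Farnik–Jelonek–Ruas [FJR]). *If $(*)$ holds, then the germ at $0$ of a generic $F\in H$ is finitely $\mathcal A$-determined. If $(*)$ fails, then no $F\in H$ is finitely $\mathcal A$-determined at $0$.*

### Previous work

The two-dimensional analogue is due to Gaffney and Mond [GM].

The proof in [FJR] rests on a seven-part lemma, which shows that only folds, cusps and transverse double folds occur away from the origin. It estimates the dimensions of incidence varieties of points, pairs and triples. Independent, coplanar and antipodal configurations are treated separately. Iterated Jacobians, involving derivatives up to order three, are analysed in terms of the coefficients of $F$.

Grulha, Pissolato and Ruas [GPR] follow the same strategy in dimension four. For corank-one germs $\mathbb C^m\to\mathbb C^{m+1}$, Rimányi [R, Theorem D] proves a related genericity theorem using divided differences, generic smoothness and the Marar–Mond criterion. I know of no proof of the theorem above by a method other than that of [FJR].

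### What is new

The contribution of this paper is the proof. Stability over a point $y\neq0$ means that a certain subspace $V$ of a finite-dimensional module $Q$ is all of $Q$. Let $W\subset Q$ be the image of $H$. We use three facts.

1. Euler's identity gives $\dim V\le2$.
2. Generic smoothness gives $W\subset V$.
3. If $\dim W\le 2$, then $W=Q$, unless two critical points over $y$ are proportional. The exceptional case is settled by a parity argument.

The only incidence count concerns the first derivative at a single point. There are no higher Jacobians, no incidence counts for pairs or triples, and no normal forms or classification of stable germs.

The argument also covers degrees $1$ and $2$ along with all the others. By comparison, the computation in the arXiv version of [FJR] uses the coefficient of $x_1^{d_k-3}x_2^3$ in $f_k$, which exists only when $d_k\ge3$.

Applying Sard's theorem to deformations of a fibre, and then exploiting a module structure, is an idea from Mather's work on generic projections [M]; see also Beheshti and Eisenbud [BE]. The first-order conditions in Lemma 1, and the roots of unity in §3, already occur in [FJR].

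### Results used

Besides elementary commutative algebra and algebraic geometry, we use two standard theorems. The first is also the starting point of [FJR].

**Mather–Gaffney criterion** ([W, Theorem 2.1]; [MN, Theorems 4.5 and 6.1]). A holomorphic germ $F:(\mathbb C^3,0)\to(\mathbb C^3,0)$ is finitely $\mathcal A$-determined if and only if it has a finite representative, with $F^{-1}(0)=\{0\}$, that is stable over every $y\ne0$. Here we take stability over $y$ in its infinitesimal form:

$$\mathcal O_T^3=dF\cdot\mathcal O_T^3+(F^*\mathcal O_y)^3,$$

where $\mathcal O_T$ is the ring of holomorphic germs along the finite set $T=F^{-1}(y)$.

**Generic smoothness** ([Ha, Corollary III.10.7]). If $\pi:Y\to H$ is a morphism from a smooth complex variety, then for generic $F$ the map $\pi$ is a submersion at every point of $\pi^{-1}(F)$.

## 2. Stability as linear algebra

Let $F\in H$ satisfy $F^{-1}(0)=\{0\}$, so that $F$ is a finite map, and let $y\neq0$. The algebra of the fibre,

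$$A=\mathbb C[x_1,x_2,x_3]/(f_1-y_1,\ f_2-y_2,\ f_3-y_3),$$

has dimension $d_1d_2d_3$ by Bézout's theorem. It is the product of local algebras $A_p$, one for each $p\in F^{-1}(y)$, with maximal ideals $\mathfrak m_p$. Put

$$Q=A^3/(dF\cdot A^3)=\bigoplus_{p\in F^{-1}(y)}Q_p .$$

Since $Q_p/\mathfrak m_pQ_p=\operatorname{coker}dF_p$, we have $Q_p\ne0$ exactly when $p$ is a critical point. Define two linear subspaces of $Q$:

- $V$ is the image of the constant vectors. It is spanned by the classes of the standard basis $e_1,e_2,e_3$.
- $W$ is the image of $H$, whose elements are triples of polynomials.

The ring $\mathcal O_T$ is a finite $\mathcal O_y$-module, and its reduction modulo the maximal ideal of $\mathcal O_y$ is $A$. By Nakayama's lemma, $F$ is therefore stable over $y$ if and only if $V=Q$.

The identity $F(tx)=\operatorname{diag}(t^{d_1},t^{d_2},t^{d_3})F(x)$ moves any fibre arbitrarily close to $0$ without affecting stability. So the Mather–Gaffney criterion reads:

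$$F\in H\text{ is finitely determined}\iff F^{-1}(0)=\{0\}\text{ and }V=Q\text{ for every }y\ne0. \tag{1}$$

Euler's identity gives $dF\cdot x=(d_1y_1,d_2y_2,d_3y_3)$ in $A^3$. This non-zero constant vector vanishes in $Q$. Hence

$$\dim V\le 2. \tag{2}$$

## 3. The condition on the degrees is necessary

Let $F\in H$ be finitely determined, and suppose that $g=\gcd(d_1,d_2)\ge2$. By symmetry, it suffices to show that $g=2$ and that $d_3$ is odd.

The forms $f_3$ and $\det dF$ have positive degree, so they have a common zero $p\ne0$. The $g$ points $\zeta p$ with $\zeta^g=1$ are critical, and they all lie over $y=F(p)\neq0$. By (1) and (2),

$$g\le\dim Q=\dim V\le2 .$$

If $d_3$ were even too, then $dF_{-p}=-dF_p$, and these two matrices would have the same cokernel $C\ne0$. Evaluation at $p$ and $-p$ would map $Q$ onto $C\oplus C$, and would map $V$ into the diagonal. This contradicts $V=Q$. ∎

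## 4. The condition on the degrees is sufficient

The three lemmas below hold for all degrees.

**Lemma 1.** *For generic $F$, none of the following happens at any point $p\ne0$, where $\{i,j,k\}=\{1,2,3\}$:*

- (a) $F(p)=0$;
- (b) $\operatorname{rank}dF_p\le1$;
- (c) $f_j(p)=f_k(p)=0$ *and* $\det dF_p=0$;
- (d) $f_k(p)=0$, *and* $df_i,df_j$ *are linearly dependent at* $p$.

*Proof.* Fix $p\neq 0$. The linear map $F\mapsto dF_p$ from $H$ to the space of $3\times3$ matrices is onto. To see this, take $p=(1,0,0)$ and use the monomials $x_1^{d_i-1}x_m$ for $m=1,2,3$. By Euler's identity, $f_i(p)=0$ means that the $i$-th row of the matrix annihilates $p$.

The four conditions therefore have codimensions $3$, $4$, $2+1$ and $1+2$ in $H$. For (c), note that some invertible matrix satisfies the two linear equations.

Each condition depends only on $[p]\in\mathbb P^2$. It thus defines a closed subset of $\mathbb P^2\times H$ of dimension less than $\dim H$, whose projection to $H$ is not dense. ∎

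**Lemma 2.** *For generic $F$, we have $W\subset V$ for every $y\neq0$.*

*Proof.* Take $F$ as in Lemma 1. By (b), each $\mathfrak m_p/\mathfrak m_p^2$ has dimension at most one, so $A_p\cong\mathbb C[t]/(t^m)$ for some $m$. Hence, whatever $y$ is, $A$ is isomorphic to one of the *finitely many* algebras

$$B=\prod_\nu\mathbb C[t]/(t^{m_\nu}),\qquad \sum_\nu m_\nu=d_1d_2d_3 .$$

For each such $B$, consider the algebraic set

$$X_B=\{(F,b,y)\in H\times B^3\times\mathbb C^3:\ F(b)=y\cdot1_B\}.$$

Partition each $X_B$ into finitely many smooth locally closed subvarieties, and apply generic smoothness to their projections to $H$. We conclude that a generic $F$ has the following property. For every $B$, every point $(F,b,y)\in X_B$ and every $G\in H$, there is a holomorphic arc $(F_s,b_s,y_s)$ in $X_B$ through that point with $\dot F=G$. Here a dot denotes $d/ds$ at $s=0$.

Differentiating $F_s(b_s)=y_s\cdot 1_B$ gives

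$$G(b)+dF(b)\cdot\dot b=\dot y\cdot1_B .$$

Given $y$, identify $A$ with the appropriate $B$, and take for $b$ the class of $(x_1,x_2,x_3)$. The equation then says that $G$ is equal in $Q$ to the constant vector $\dot y$. ∎

**Lemma 3.** *Suppose that $F^{-1}(0)=\{0\}$, $y\neq 0$ and $\dim W\le2$. If $S\subset F^{-1}(y)$ contains no two proportional points, then $W$ projects onto $Q_S=\bigoplus_{p\in S}Q_p$.*

*Proof.* Choose a linear form $\ell$ with no zero on $S$. It is a unit in $A_S=\prod_{p\in S}A_p$. Put $u_j=x_j/\ell$.

*The $u_j$ generate the algebra $A_S$.* They separate the points of $S$, so the subalgebra they generate contains the idempotent of each factor $A_p$. The vectors killed by all $du_j$ at $p$ are the multiples of $p$. By Euler's identity, $p$ does not lie in $\ker dF_p$, the tangent space of the fibre. Hence the $u_j-u_j(p)$ span $\mathfrak m_p/\mathfrak m_p^2$, and so they generate $A_p$.

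*The $e_i$ with $d_i\ge2$ generate the module $Q_S$.* The linear components of $F$, if there are any, are linearly independent, because $F^{-1}(0)=\{0\}$. So if $d_j=1$, there is a constant vector $\xi$ with

$$dF\cdot\xi\in e_j+\sum_{d_i\ge2}Ae_i .$$

This expresses $e_j$ in $Q$ in terms of the $e_i$ with $d_i\ge2$.

Now, for $k=0,1,2$, put

$$W_k=\operatorname{span}_{\mathbb C}\{\,h(u)\,\ell^{d_i}e_i\ :\ h\text{ a polynomial of degree}\le k,\ \ d_i\ge2\,\}\subset Q_S .$$

Each $h(u)\ell^{d_i}$ here is a form of degree $d_i$. So the chain $W_0\subset W_1\subset W_2$ lies in the projection of $W$, which has dimension at most two. Since $\ell$ is a unit, $W_0$ generates the module $Q_S$.

If $Q_S=0$ there is nothing to prove. Otherwise $W_0\ne0$, and therefore $W_k=W_{k+1}$ for $k=0$ or $k=1$. Then $u_jW_k\subset W_{k+1}=W_k$ for all $j$, so $W_k$ is an $A_S$-submodule. It contains $W_0$, so it equals $Q_S$. ∎

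**End of the proof of the Theorem.** Assume $(*)$, take $F$ as in Lemmas 1 and 2, and let $y\ne0$. By (1), we must show that $V=Q$. We have $W\subset V$ and $\dim V\le2$, so Lemma 3 applies.

*Case 1: no two critical points over $y$ are proportional.* Let $S$ be the set of all of them. Then $Q_S=Q$, so $W=Q$ by Lemma 3. Hence $V=Q$.

*Case 2: there are critical points $p$ and $\zeta p$ over $y$, with $\zeta\ne1$.* Then $\zeta^{d_i}=1$ whenever $y_i\ne0$. Since $\gcd(d_1,d_2,d_3)=1$, some coordinate of $y$ vanishes, say $y_3=0$. By Lemma 1(c), $y_1y_2\ne0$. So $(*)$ forces $\zeta=-1$, with $d_1,d_2$ even and $d_3$ odd. For the same reason, any two distinct proportional points over $y$ are opposite.

Put $D=\operatorname{diag}(1,1,-1)$. Every $G\in H$ satisfies $G(-x)=DG(x)$, and $Dy=y$. Hence

$$(\sigma v)(x)=D\,v(-x)$$

defines an involution of $A^3$. It descends to $Q$, because $D\,dF(-x)=-dF(x)$. It exchanges $Q_q$ with $Q_{-q}$, fixes $W$ pointwise, and sends $e_3$ to $-e_3$.

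By Lemma 1(d), the first two rows of the singular matrix $dF_p$ are independent, so the third is a combination of them. Hence $e_3\notin\operatorname{im}dF_p$, and $e_3\ne0$ in $Q$. It follows that $e_3\in V\setminus W$. Thus

$$\dim W+1\le\dim V\le2 .$$

Let $S$ contain one point from each pair $\pm q$ of critical points over $y$. By Lemma 3, and since $\dim W\le1$,

$$\dim Q=2\dim Q_S\le2\dim W\le\dim W+1\le\dim V .$$

So $V=Q$ in this case too. This completes the proof of the Theorem. ∎

## 5. Two by-products

Neither of these remarks is needed for the Theorem.

**The list of singularities.** At a point with $A_p\cong\mathbb C[t]/(t^{m_p})$, we can write $F=(v,w,h(v,w,t))$ in local coordinates, where $h(0,0,t)$ has order $m_p$. This gives $\dim Q_p=m_p-1$. For generic $F$ under $(*)$, every fibre over $y\neq0$ therefore satisfies

$$\sum_p(m_p-1)=\dim Q=\dim V\le2 .$$

So its critical points form a stable multigerm of type $A_1$, $A_2$ or $A_1^2$, if there are any. The list that [FJR] establishes case by case thus follows from (2).

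**Non-homogeneous maps.** Let $\Omega$ be the space of all polynomial maps with $\deg f_i\le d_i$. A generic $F\in\Omega$ has leading part $F_0\in H$ with $F_0^{-1}(0)=\{0\}$. It is therefore finite, with fibres of length $d_1d_2d_3$. It has rank at least two everywhere, since rank at most one is a condition of codimension $4>3$.

The proof of Lemma 2 now applies with $\Omega$ in place of $H$, for every $y\in\mathbb C^3$. It gives $x_je_i\in V$ for all $i,j$. So $V$ is a submodule containing the generators of $Q$, and $F$ is stable over every point.

Under $(*)$, the family $F_t(x)=(t^{d_i}f_i(x/t))_i$ is then a stable perturbation of the finitely determined germ $F_0$. This is what [FJR, §3] needs in order to count the $A_3$, $A_2A_1$ and $A_1^3$ points of $F$ by Ohmoto's formulas. That application follows as it does there.
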